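\documentclass[reprint,aps,prl,amsmath,amssymb]{revtex4-1}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\text{d}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Fluctuation theorems for a microcanonical reservoir of which only a small part is left undisturbed}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent The fluctuation theorem, the Crooks relation and the Jarzynski equality are proved for a finite, interacting quantum lattice reservoir prepared on an energy shell. It suffices that the process exchanges a bounded amount of heat and leaves a cube of $M$ sites undisturbed. For a smooth shell of fixed width the error is $O(M^{-1/2})$, at any temperature and however large the disturbed part is. Equivalence of ensembles, decay of correlations, weak coupling and ergodicity are not required. When correlations do decay, a process confined to $n$ of the $N$ sites has error $O(\sqrt n/N)$. Both rates are optimal.
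\end{abstract}

\maketitle

\noindent In this letter we prove that counting the states on an energy shell of a lattice reservoir yields the fluctuation theorem \cite{evans}, the Crooks relation \cite{crooks} and the Jarzynski equality \cite{jarzynski}, and we find the optimal size of the error. All three follow from one relation. Let a system pass from a macrostate $A$, containing $\Phi_A$ states, to a macrostate $B$, containing $\Phi_B$ states, while giving heat $Q$ to the reservoir. With $k_B=\hbar=1$, the forward and reverse probabilities should satisfy
\be
\frac{p_{A\to B}(Q)}{\tilde p_{B\to A}(-Q)}=e^{\Delta S},\qquad
\Delta S=\ln\frac{\Phi_B}{\Phi_A}+\beta Q. \label{ldb}
\ee
We show that this holds, in a sense made precise below, whenever the process leaves some large cube of the reservoir undisturbed. The cube may be a vanishing fraction of the whole.

Equation~\ref{ldb} is exact for a canonical reservoir \cite{jarzynski2}. Ambaum \cite{ambaum} argued for it from Boltzmann's entropy alone, for a weakly coupled reservoir that is much larger than the system and whose entropy is linear in its energy. Exact counting, however, compares a forward process starting on the shell $E$ with a reverse process starting on the shell $E+Q$ \cite{cleuren,talkner}, and the Jarzynski equality can fail on a single shell \cite{williamson}. What is missing is the insensitivity of transition probabilities to the starting shell. This property, called stiffness, is assumed and tested numerically in Refs.~\cite{schmidtke,heveling}. Exact finite-size formulas are known for special baths \cite{campisi,subasi}.

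The closest rigorous result is that of Iyoda, Kaneko and Sagawa \cite{iks1}. It treats even single eigenstates of the bath, but requires decaying correlations, a coupling that nearly conserves the uncoupled energy, and times at which the light cone holds $O(N^\alpha)$ of the $N$ sites, with $\alpha<1/2$. Their later work on long-time averages assumes strong eigenstate thermalization \cite{iks2}. The proof in Ref.~\cite{iks1} replaces the bath by a canonical one, using equivalence of ensembles \cite{brandao,tasaki}. That replacement is impossible once a finite fraction of the bath is involved, even for independent particles \cite{diaconis}. Our proof does not make it, and for energy shells it removes all three restrictions.

Our reservoir is a periodic lattice of $N=L^d$ finite-dimensional spins. Its Hamiltonian $H=\sum_xh_x$ is the sum of the translates of one finite-range term, and we write $\alpha_t(a)=e^{itH}ae^{-itH}$. We assume only that the dynamics of the infinite lattice is not trivial, and denote its smallest period by $t_*\in(0,\infty]$. The reservoir is called aperiodic if $t_*=\infty$. The Heisenberg model is an example, because a flipped spin in the polarized state has continuous spectrum.

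A shell at energy $E$, and its Boltzmann entropy $\ln\Phi(E)$, are defined by the state
\be
f(H-E)/\Phi(E),\qquad \Phi(E)=\Tr f(H-E).
\ee
Fix $\beta>0$ and put $g(\xi)=e^{\beta\xi}f(\xi)$. The shell is \textsl{sharp} if $f$ is the indicator of a fixed closed interval. It is \textsl{smooth} if $g\ge0$ is a fixed nonzero function with
\be
g(\xi)=\int_{-T}^{T}\hat g(t)e^{it\xi}\,\dd t,\qquad |g(\xi)|\le\frac{C}{1+\xi^2}, \label{smooth}
\ee
for some $T<t_*$. If the levels of $H$ lie on a grid of spacing $2\pi/t_*$, we may restrict $E$ to that grid and require $g\ge0$ only at multiples of the spacing. Every sharp shell, down to a single level, is then smooth. Indeed, for unit spacing a single level is described by $g(\xi)=2\sin(\pi\xi)\sin(\pi\xi/2)/(\pi\xi)^2$, with $T=3t_*/4$.

We tie energy to temperature by taking $E$ to maximize $\ln\Phi(E)-\beta E$. This is the global form of $\beta=\partial\ln\Phi/\partial E$. The Gibbs state $\rho\propto e^{-\beta H}$, with averages $\langle\cdot\rangle$, will serve only as a computational device. In terms of it, $E$ maximizes
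\be
\varphi(E)=\langle g(H-E)\rangle=e^{-\beta E}\Phi(E)/\Tr e^{-\beta H}.
\ee
Let $\varphi_*$ be the supremum of the Gibbs probabilities of energy intervals of unit length. Since $g$ is bounded below on some interval, or at some grid point,
\be
\varphi(E)\ge c\varphi_*. \label{match}
\ee
Throughout, $C$ and $c$ are positive constants. They may depend on the interaction, $\beta$, $f$ and the parameter $u_0$ below, but not on $L$, the system or the process.

The system has any finite dimension. Its initial and final macrostates are two complete families of orthogonal projectors, $\Pi_A$ and $\Pi_B$, of ranks $\Phi_A$ and $\Phi_B$. A process is a unitary $U$ on system and reservoir, and $Q$ is the difference between two measurements of $H$. With $P_\xi$ the spectral projectors of $H-E$,
\be
p_{A\to B}(Q)=\sum_\xi\frac{f(\xi)\Tr[\Pi_BP_{\xi+Q}U\Pi_AP_\xi U^\dagger]}{\Phi_A\Phi(E)}. \label{prob}
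\ee
The reverse probability $\tilde p_{B\to A}$ is defined with $U^\dagger$ and \textsl{the same shell}. We measure the failure of Eq.~\ref{ldb} by
\be
\mathcal D=\max\sum_A\Big|\sum_Qe^{iuQ}\big[e^{-\Delta S}p_{A\to B}(Q)-\tilde p_{B\to A}(-Q)\big]\Big|,
\ee
where the maximum is over $B$ and $|u|\le u_0$, for any fixed $u_0$. Distributions of heat are thus compared through their Fourier transforms.

We assume that the heat is bounded, in the sense that
\be
\|U^\dagger HU-H\|\le q,\qquad q\ge1.
\ee
The probabilities do not change if $U$ is replaced by $Ue^{i\tau H}$. We say that the process \textsl{spares} a set of $M$ sites if, after such a replacement, $\|[U,Z]\|\le M^{-2}\|Z\|$ for all $Z$ supported on that set. Our results, for sufficiently large $M$ or $L$, are the following.

\textsl{(i) For a smooth shell and any process that spares a cube of $M$ sites,}
\be
\mathcal D\le Cq^2/\sqrt M. \label{main}
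\ee

\textsl{(ii) For a sharp shell of an aperiodic reservoir, the same processes satisfy $\mathcal D\le\varepsilon+C_\varepsilon q^2/\sqrt M$ for every $\varepsilon>0$.}

\textsl{(iii) Suppose in addition that Gibbs correlations decay: operators on sets $X$ and $X'$, of unit norm, have covariance at most $C|X||X'|e^{-c\,\mathrm{dist}(X,X')}$. For a smooth shell and any process that spares the complement of a cube of $n=r^d$ sites, with $\ln^2L\le r\le L/2$,}
\be
\mathcal D\le C(q\sqrt n+q^2)/N. \label{short}
\ee

These hypotheses cover ordinary thermal contact. Let $U$ be generated by $H+V(s)$ for $0\le s\le\tau$, where $V$ contains the system Hamiltonian and the coupling. Integrating the rate of change of $H+V(s)$ shows that any $q\ge\|V(0)\|+\|V(\tau)\|+\int\|\dot V\|\,\dd s$ will do. For a static coupling this is independent of $\tau$.

The Lieb--Robinson bound \cite{lr,bhv} states that, for $Z$ supported on $X$, the operator $\alpha_t(Z)$ is within $C|X|\|Z\|e^{v|t|-r}$ of its evolution under the terms of $H$ within distance $r$ of $X$. The same holds for the evolution under $H+V(s)$ if $V$ acts beyond that distance. After enlarging $v$, a cube of side $\ell$ at distance $v\tau+\ell$ from the contact is therefore spared. For a point contact, Eq.~\ref{main} gives $\mathcal D\le Cq^2(L-2v\tau)^{-d/2}$, which remains small until the light cone has almost crossed the lattice. At earlier times Eq.~\ref{short} gives $\mathcal D\le Cq^2(\tau+\ln^2L)^{d/2}/N$.

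To prove these results we first establish the property that makes the lattice a reservoir. Define
\be
\omega(y)=\frac32\int_{-1}^1(1-|z|)^2e^{izy}\,\dd z=\frac{6(y-\sin y)}{y^3}.
\ee
This function is comparable to $(1+y^2)^{-1}$ and satisfies $0\le1-\omega(y)\le\min(1,y^2)$. Two integrations by parts give $|\omega^{(\nu)}|\le C(1+\nu)^2\omega$ for all its derivatives. Let $R$ be a large cube of side $\ell$, and put $m=\ell^{d/2}$ and $w=\omega((H-E)/m)$. We claim that, \textsl{for every reservoir operator $O$ supported outside $R$ and all $|t|\le T<t_*$,}
\be
|\langle we^{itH}O\rangle|\le C\langle w\rangle\|O\|\,(1+m|t|)^{-4}. \label{res}
\ee
In words, whatever is observed outside $R$, the distribution of the total energy has almost no structure on scales between $1/T$ and $m$. This replaces the assumption of a linear entropy. Its proof uses an integration by parts in the Gibbs state, in the spirit of Stein's method \cite{stein} and of Rugh's dynamical temperature \cite{rugh}.

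We call an operator localized at $x$, with constant $K$, if its norm is at most $K$ and, for every $r$, it is within $Ke^{-r}$ of an operator supported within distance $r$ of $x$. Sums, products and adjoints preserve this property. So does the inversion of an operator $G\ge c$, as is seen by approximating $G$ by its normalized partial traces, which obey the same lower bound. Operators localized at $x$ and $y$, with constants $K$ and $K'$, have a commutator of norm at most $CKK'e^{-|x-y|/2}$. Finally, let $a=\int\gamma(s)\alpha_s(a^0)\,\dd s$ be a Gaussian time average of a strictly local operator $a^0$. By the Lieb--Robinson bound, $\alpha_z(a)=\int\gamma(s-z)\alpha_s(a^0)\,\dd s$ is localized, uniformly for bounded complex $z$.

Put $\delta_t(a)=(\alpha_{-t}(a)-a)/t$ and $\delta_0(a)=-i[H,a]$. There are finitely many such Gaussian averages $a_i$ for which
\be
G(t)=\sum_i\delta_t(a_i)\delta_t(a_i)^\dagger\ge c \label{G}
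\ee
as an operator inequality, for all $|t|\le T$ and all large $L$. To see this, work first on the infinite lattice and fix $t$. Consider the closed right ideal generated by the $\delta_t(a)$ with $a$ local. It is nonzero because $|t|<t_*$. It is also a left ideal, because
\[
a\,\delta_t(a')=\delta_t(aa')-\delta_t(a)\alpha_{-t}(a').
\]
The quasi-local algebra of a spin lattice has no proper nonzero closed two-sided ideal \cite{br}. Hence some finite sum $X=\sum_i\delta_t(a_i)X_i$ is invertible, and $XX^\dagger\le\|\sum_iX_i^\dagger X_i\|\,G(t)$ bounds $G(t)$ from below.

Now $\delta_t(a)=\int_0^1\alpha_{-\lambda t}(\delta_0(a))\,\dd\lambda$ is continuous in $t$, so by compactness one finite family serves for all $|t|\le T$. The same formula shows that a sufficiently narrow Gaussian average changes $\delta_t(a_i)$ arbitrarily little, uniformly in $t$. The Lieb--Robinson bound then transfers the inequality to large periodic lattices, which proves Eq.~\ref{G}.

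Equation~\ref{res} is trivial for $|t|\le1/m$. Fix $t$ with $1/m<|t|\le T$, put $\eta=1/(m|t|)$, and take $\|O\|=1$. Define
\begin{align}
b_i&=\delta_t(a_i)^\dagger G(t)^{-1}/t,\nonumber\\
k&=\sum_i\big(b_i\,\alpha_{i\beta}(a_i)-a_ib_i\big),\\
\Gamma(s)&=\sum_i\big(\alpha_{-s}(a_i)-a_i\big)b_i,\nonumber
\end{align}
where $\alpha_{i\beta}(a)=e^{-\beta H}ae^{\beta H}$. These operators are localized at the origin with constant $C/|t|$, and a subscript $x$ will denote their translates. The function $\Gamma$ is entire, with $\Gamma(0)=0$ and $\Gamma(t)=1$. For $|s|\le2/m$ it follows that
\be
\|\Gamma(s)\|\le C\eta,\qquad\|1-\Gamma(t+s)\|\le C\eta. \label{gam}
\ee

Write $\langle X\rangle_s=\langle e^{isH}X\rangle$ for real $s$. Cyclicity of the trace gives $\langle X\alpha_{i\beta}(a)\rangle_s=\langle\alpha_{-s}(a)X\rangle_s$. For every operator $X$ we therefore have the exact identities
\begin{align}
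\langle Xk\rangle_s&=\Big\langle X\Gamma(s)+\sum_i[\alpha_{-s}(a_i),X]\,b_i\Big\rangle_s, \label{ibp}\\
\langle k^\dagger X\rangle_s&=\Big\langle\Gamma^*(s)X+\sum_ib_i^\dagger\,[X,\alpha_s(a_i^\dagger)]\Big\rangle_s. \label{ibp2}
\end{align}
The second is the complex conjugate of the first, taken at $-s$ and $X^\dagger$. Here $\Gamma^*(s)=\sum_ib_i^\dagger(\alpha_s(a_i^\dagger)-a_i^\dagger)$, which also has norm at most $C\eta$ for $|s|\le2/m$.

The weight $w$ will be produced by averaging over $s$. Let $Z(s)=\sum_\nu Z_\nu s^\nu$ be entire, with $\|Z(s)\|\le K$ for $|s|\le2/m$. Cauchy's estimate $\|Z_\nu\|\le K(m/2)^\nu$ and the bound on $\omega^{(\nu)}$ give
\begin{multline}
\frac32\int_{-1}^1(1-|z|)^2e^{iz(H-E)/m}Z(z/m)\,\dd z\\
=\sum_\nu\Big(\frac{-i}{m}\Big)^{\nu}\omega^{(\nu)}\Big(\frac{H-E}{m}\Big)Z_\nu=wZ', \label{avg}
\end{multline}
with $\|Z'\|\le CK$.

Choose four cubes $R_1,\dots,R_4$ in $R$, of side $\lfloor\ell/10\rfloor$, at distance at least $\ell/10$ from each other and from the complement of $R$. Let $Y_j$ and $\bar\Gamma_j$ be the averages of $k_x$ and $\Gamma_x$ over $x\in R_j$. Operators belonging to different cubes commute with each other, and with $O$, up to $O(e^{-c\ell})$, because all their norms are polynomially bounded in $\ell$. We write $\doteq$ for equality up to the expectation of an entire function of $s$ whose norm is $O(e^{-c\ell})$ for $|s|\le2/m$. By Eq.~\ref{avg}, such a term contributes $O(e^{-c\ell})\langle w\rangle$ after averaging, which is smaller than $C\eta^8\langle w\rangle$.

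We first show that the products $Y_J=\prod_{j\in J}Y_j$, for $J\subset\{1,\dots,4\}$, are small in mean square. Take $x,y\in R_j$, and let $X$ be a product of operators from the other cubes. Apply Eq.~\ref{ibp} to $k_y$, and then Eq.~\ref{ibp2} to $k_x^\dagger$. This gives $\langle Xk_x^\dagger k_y\rangle_s\doteq\langle XZ_{xy}(s)\rangle_s$, where
\begin{multline*}
Z_{xy}(s)=\Gamma_x^*(s)\Gamma_y(s)+\sum_ib_{i,x}^\dagger[\Gamma_y(s),\alpha_s(a_{i,x}^\dagger)]\\
+\sum_i[\alpha_{-s}(a_{i,y}),k_x^\dagger]\,b_{i,y}.
\end{multline*}
For $|s|\le2/m$ its norm is at most $C(\eta^2+t^{-2}e^{-|x-y|/2})$. The average over $x,y\in R_j$ thus has norm at most $C\eta^2$. We make this replacement in each cube of $J$ in turn and apply Eq.~\ref{avg}, to find
\be
\langle wY_J^\dagger Y_J\rangle\le C\eta^{2|J|}\langle w\rangle. \label{var}
\ee
No decay of correlations has been used. The $k_x$ are nearly orthogonal because of Eq.~\ref{ibp} alone.

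Next we use Eq.~\ref{ibp} at $t+s$. It says that inserting $Y_j$ to the right of an operator supported away from $R_j$ has the same effect as inserting $\bar\Gamma_j(t+s)$. Applied to the four cubes in turn, it gives
\be
\langle O\rangle_{t+s}\doteq\Big\langle O\prod_{j=1}^4\big(Y_j+1-\bar\Gamma_j(t+s)\big)\Big\rangle_{t+s}. \label{insert}
\ee
Expand the product and move the $Y_j$ to the right. Equations~\ref{gam} and~\ref{avg} then give
\[
\langle we^{itH}O\rangle=\sum_J\langle we^{itH}Z_J'Y_J\rangle,\qquad\|Z_J'\|\le C\eta^{4-|J|},
\]
with the exponentially small terms included in $Z'_\emptyset$. The Cauchy--Schwarz inequality for the positive functional $\langle w\,\cdot\,\rangle$, together with Eq.~\ref{var}, bounds each term by $C\eta^4\langle w\rangle$. This proves Eq.~\ref{res}.

We now return to the process. Let $\EE$ denote the average over the reverse process started from $(\Pi_B/\Phi_B)\otimes\rho$. Its outcomes are the final macrostate $A$ and the initial and final values $\xi$ and $\xi'$ of $H-E$, and we put $Q=\xi-\xi'$. The same trace in Eq.~\ref{prob} counts forward and reverse transitions. Substituting $f(\xi)=e^{-\beta\xi}g(\xi)$, we find
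\begin{align*}
e^{-\Delta S}p_{A\to B}(Q)&=\EE[1_{A,Q}\,g(\xi')]/\varphi(E),\\
\tilde p_{B\to A}(-Q)&=\EE[1_{A,Q}\,g(\xi)]/\varphi(E),
\end{align*}
where $1_{A,Q}$ indicates the outcome $(A,Q)$. By Eq.~\ref{match}, it therefore suffices to compare
\be
\mathcal N[g]=\EE\big[c_Ae^{iuQ}\big(g(\xi')-g(\xi)\big)\big]
\ee
with $\varphi_*$, for arbitrary coefficients $|c_A|\le1$. Note that $\EE[Q^2\,|\,\xi]\le q^2$, since $(UHU^\dagger-E-\xi)P_\xi=(UHU^\dagger-H)P_\xi$.

For any function $F$ we have $\EE[F(\xi)c_Ae^{-itQ}]=\langle F(H-E)\Theta(t)\rangle$, where
\be
\Theta(t)=\Tr_{\rm sys}\Big[\frac{\Pi_B}{\Phi_B}\,U\sum_Ac_A\Pi_A\,\alpha_t(U^\dagger)\Big].
\ee
Put $O_t=\Theta(t-u)-\Theta(-u)$. Since $\|[H,U^\dagger]\|\le q$, we have $\|O_t\|\le q|t|$.

Let $R$ be the cube concentric with the spared cube and of half its side, so that $m$ is comparable to $\sqrt M$. By the Lieb--Robinson bound, $\|[O_t,Z]\|\le CM^{-2}\|Z\|$ for $|t|\le T$ and all $Z$ supported in $R$. Averaging $O_t$ over conjugations by the unitaries of $R$ thus changes it by at most $CM^{-2}$. The result is supported outside $R$ and has no larger norm.

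Split $\mathcal N[g]$ by inserting $\omega(\xi/m)$ and $1-\omega(\xi/m)$. By Eqs.~\ref{smooth} and~\ref{res}, and because $\langle w\rangle\le Cm\varphi_*$, the first part is
\begin{multline}
\Big|\int\hat g(t)e^{-itE}\langle we^{itH}O_t\rangle\,\dd t\Big|\\
\le Cm\varphi_*\Big(\int\frac{q|t|\,\dd t}{(1+m|t|)^4}+M^{-2}\Big)\le\frac{Cq\varphi_*}{m}.
\end{multline}
For the second part we use $1+\xi^2\le2(1+\xi'^2)(1+Q^2)$, which gives $\EE[\,|g(\xi')|\,|\,\xi]\le Cq^2/(1+\xi^2)$. Summing over unit intervals of $\xi$ bounds this part by
\be
Cq^2\,\EE\Big[\frac{\min(1,\xi^2/m^2)}{1+\xi^2}\Big]\le\frac{Cq^2\varphi_*}{m}. \label{tail}
\ee
So $|\mathcal N[g]|\le Cq^2\varphi_*/m$ for every $g$, of either sign, that satisfies Eq.~\ref{smooth}. We thus arrive at (i).

For a sharp shell we use the Beurling--Selberg functions \cite{vaaler}. They majorize and minorize the indicator of an interval, have the form of Eq.~\ref{smooth}, and have $L^1$ error $2\pi/T$. Applied to step functions above and below $g$, they give functions $g_-\le g\le g_+$ of that form whose difference $g_0$ has integral at most $\varepsilon$. The value of $T$ depends on $\varepsilon$, which is permitted because $t_*=\infty$. Then
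\[
|\mathcal N[g]|\le|\mathcal N[g_-]|+\EE[g_0(\xi')-g_0(\xi)]+2\langle g_0(H-E)\rangle.
\]
The first two terms are at most $C_\varepsilon q^2\varphi_*/m$ by the bound just proved. In the last term, the part weighted by $1-w$ is at most $C_\varepsilon\varphi_*/m$, as in Eq.~\ref{tail}. The part weighted by $w$ is $\int\hat g_0(t)e^{-itE}\langle we^{itH}\rangle\,\dd t$, with $|\hat g_0|\le\varepsilon$. By Eq.~\ref{res}, the range $|t|\le1$ contributes at most $C\varepsilon\varphi_*$, with $C$ independent of $\varepsilon$. The remaining range contributes at most $C_\varepsilon\varphi_*/m^3$. Rescaling $\varepsilon$ gives (ii).

For (iii), let $K_1$ and $K_2$ be the cubes of sides $1.1r$ and $1.2r$ concentric with the disturbed cube. As before, $O_t$ is supported in $K_1$ up to an error $CN^{-2}$. Choose $R$ of side $\lfloor L/4\rfloor$ outside $K_2$, so that $m$ is comparable to $\sqrt N$. Put $Y=Y_1Y_2Y_3Y_4$ if $|t|>1/m$, and $Y=1$ otherwise. Setting $s=0$ in the derivations of Eqs.~\ref{var} and~\ref{insert} gives, for $O$ supported in $K_1$,
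\be
\langle O\rangle_t\doteq\langle OY\rangle_t,\qquad\langle Y^\dagger Y\rangle\le C(1+m|t|)^{-8}. \label{unw}
\ee
Write $H=H_1+H_2$, where $H_1$ is the sum of the terms $h_x-\langle h_x\rangle$ that meet $K_2$. Decay of correlations gives $\langle H_1^2\rangle\le Cn$. Since $\rho$ commutes with $H$, Duhamel's formula gives the Hilbert--Schmidt bound
\[
\|(e^{-itH}-e^{-itH_2})\rho^{1/2}\|_2\le C|t|\sqrt n.
\]
If $\langle O\rangle=0$, then $\langle e^{itH_2}OY\rangle/\|O\|$ is smaller than any power of $1/N$. This is because $e^{itH_2}Y$ is supported, up to $O(e^{-cL})$, at distance at least $c\ln^2L$ from $K_1$. The Cauchy--Schwarz inequality now yields
\be
|\langle O_t\rangle_t-\langle1\rangle_t\langle O_t\rangle|\le\frac{Cq\,t^2\sqrt n}{(1+m|t|)^4}+CN^{-2}.
\ee
Inserting this in $\mathcal N[g]=\int\hat g(t)e^{-itE}\langle O_t\rangle_t\,\dd t$, we obtain
\[
\mathcal N[g]=\EE\big[c_Ae^{iuQ}\big(\varphi(E+Q)-\varphi(E)\big)\big]+O(q\sqrt n\,N^{-3/2}).
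\]
Equation~\ref{unw} with $O=1$ shows that $|\varphi''|\le CN^{-3/2}$ everywhere. Because $E$ maximizes $\varphi$, on the line or on the grid, also $|\varphi'(E)|\le CN^{-3/2}$. The expectation above is therefore $O(q^2N^{-3/2})$. Finally, the Gibbs variance of $H$ is $O(N)$, so Chebyshev's inequality gives $\varphi_*\ge cN^{-1/2}$. This proves (iii).

The standard relations now follow. Let the forward and reverse processes start with arbitrary positive macrostate probabilities $\pi_A$ and $\tilde\pi_B$, so that the system may be far from equilibrium. The total entropy production \cite{seifert} is $\sigma=\Delta S+\ln(\pi_A/\tilde\pi_B)$. Since $e^{i\lambda\sigma}$ equals $e^{i\lambda\beta Q}$ times a phase depending on $A$ and $B$, averaging the definition of $\mathcal D$ over $\tilde\pi_B$ gives
\be
\big|\langle e^{-\sigma}e^{i\lambda\sigma}\rangle_{\rm F}-\langle e^{-i\lambda\tilde\sigma}\rangle_{\rm R}\big|\le\mathcal D \label{FT}
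\ee
for $|\lambda|\le u_0/\beta$. Here F and R denote the two processes, both started on the shell, and $\tilde\sigma$ is the entropy production of the reverse one. This is the Fourier transform of the \textsl{fluctuation theorem}, $e^{-\sigma}p(\sigma)=\tilde p(-\sigma)$. At $\lambda=0$ it gives $|\langle e^{-\sigma}\rangle_{\rm F}-1|\le\mathcal D$, and hence $\langle\sigma\rangle_{\rm F}\ge-\mathcal D$.

If the macrostates are the energy levels of the initial and final system Hamiltonians, with canonical $\pi_A$ and $\tilde\pi_B$, then $\sigma=\beta(W-\Delta F)$. Here $W$ is the work, including that of switching the coupling, and $\Delta F$ is the change in the free energy of the system. Equation~\ref{FT} becomes the \textsl{Crooks relation}, and its value at $\lambda=0$ is the \textsl{Jarzynski equality},
\be
\big|\langle e^{-\beta(W-\Delta F)}\rangle_{\rm F}-1\big|\le\mathcal D.
\ee

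An independent, exact calculation shows that the rates in (i) and (iii) cannot be improved. It uses feedback on the energy, as in the microcanonical Szilard engine \cite{vj}. Take $H=\sum_xn_x$ with $n_x\in\{0,1\}$, $\beta=\ln2$, $N$ divisible by three, the single level $E=N/3$, and a trivial system. Choose any $n$ sites other than the origin, with $1\le n<N$, and let $\mu$ be the sum of $n_x-\frac13$ over them. Put $n'=\min(n,N-n)$ and $\theta=1/(2\sqrt{n'})$. With $\tau_0$ the operator that flips the spin at the origin, take
\be
U=\exp\big[-i\tau_0(\pi/4-\theta\mu/2)\big].
\ee
This process has $q=1$ and flips that spin with probability $(1-\sin\theta\mu)/2$.

Given $\mu$, the origin is excited with probability $\frac13-\mu/(N-n)$. A flip gives $e^{-\sigma}=2$ if it is excited and $e^{-\sigma}=1/2$ if it is not. Denoting shell averages by a bar, and using $\bar\mu=0$, we find
\be
\langle e^{-\sigma}\rangle_{\rm F}-1=\frac{3\,\overline{\mu\sin\theta\mu}}{4(N-n)}.
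\ee
The hypergeometric variance is $\overline{\mu^2}=2n(N-n)/[9(N-1)]\ge n'/9$. Convex averages for sampling without replacement are at most those for sampling with replacement \cite{hoeffding}. Applied to the smaller of the chosen set and its complement, this gives $\overline{\mu^4}\le n'^2$. Since $\mu\sin\theta\mu\ge\theta\mu^2-\theta^3\mu^4/6$, we conclude that
\be
\mathcal D\ge\langle e^{-\sigma}\rangle_{\rm F}-1\ge\frac{\sqrt{n'}}{40(N-n)}.
\ee

For $n\le N/2$ this is at least $\sqrt n/(40N)$, which matches Eq.~\ref{short}. If the process uses every site outside a cube of $M<N/2$ sites, it is at least $1/(40\sqrt{M+1})$, which matches Eq.~\ref{main}. If nothing is spared, the error is at least $1/40$ however large the reservoir. The example also shows that (i) does not rest on equivalence of ensembles. For $M\ll N$, the energy outside the cube has variance $O(M)$ on the shell and variance of order $N$ in the Gibbs state. The two ensembles are then almost perfectly distinguishable on the part that the process uses, yet the fluctuation theorem holds as $M\to\infty$.

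Some limits remain. The reservoir cannot be in an arbitrary state of its shell: in the example, a configuration with the origin excited and $U=\tau_0$ give $\langle e^{-\sigma}\rangle_{\rm F}=2$. We have not treated energies strictly inside a coexistence interval, which do not maximize $\varphi$. For sharp shells of aperiodic reservoirs we have proved convergence without a rate, and we do not claim that the dependence on $q$ is optimal. Nor do we decide whether a fixed point contact obeys Eq.~\ref{ldb} after its light cone has covered the lattice.

\end{document}
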